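\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\def\R{\mathbb{R}}
\def\B{\mathbb{B}}
\def\cD{\mathcal{D}}
\def\cH{\mathcal{H}}
\def\cL{\mathcal{L}}
\def\cR{\mathcal{R}}
\def\cP{\mathcal{P}}
\def\eps{\varepsilon}
\def\1{\mathbf{1}}

\title{Maxwell--Stefan diffusion between two constant reservoirs:\\ multiple steady states, oscillations and chaos}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Maxwell--Stefan system for an ideal, non-reacting mixture on an interval whose ends are kept at two fixed compositions. We prove that the steady state is unique for at most three species and need not be unique for four or more. We then show that solutions need not converge at all: up to an arbitrarily small $C^1$ error, every inward-pointing vector field on a ball describes the dynamics of some mixture on an invariant manifold. Using a relative entropy, a tool also used by Bakhta and Ehrlacher~\cite{BE}, we prove that this manifold attracts all nearby weak solutions. Diffusion alone can therefore sustain stable periodic and chaotic regimes, and the two reservoirs may be arbitrarily close to each other.
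\end{abstract}

\section*{Introduction}

Consider a narrow tube joining two large vessels, which contain the same chemical species in different proportions. Temperature and pressure are constant, and there is no reaction and no external force. This is the setting of the film model of multicomponent mass transfer~\cite{TK}, in which the fluxes are computed from the two compositions. The computation presupposes that the mixture settles down to a steady state which these compositions determine. Our purpose is to decide whether this is true.

\medskip

Let $u=(u_0,\dots,u_n)$ be the molar fractions of the $n+1$ species and $J=(J_0,\dots,J_n)$ their fluxes. For $t>0$ and $x\in(0,1)$, the Maxwell--Stefan equations are
\begin{equation}\label{eq:MS}
\partial_t u_i+\partial_x J_i=0,\qquad
-\partial_x u_i=\sum_{j\ne i}K_{ij}(u_jJ_i-u_iJ_j),\qquad \sum_{i=0}^n J_i=0,
\end{equation}
with constant friction coefficients $K_{ij}=K_{ji}>0$. The reservoirs impose
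\begin{equation}\label{eq:BC}
u(t,0)=f^0,\qquad u(t,1)=f^1 .
\end{equation}
We ask whether the steady state of \eqref{eq:MS}--\eqref{eq:BC} is unique, and whether every solution converges to a steady state.

\medskip

Much is known for a closed vessel. Local well-posedness is proved in~\cite{Bo11}. Global weak solutions which tend exponentially to a constant are constructed in~\cite{JS} by the boundedness by entropy method~\cite{Burger,Ju}, and weak--strong uniqueness is proved in~\cite{HJT}. Recent advances include global strong solutions for three species and for additive frictions~\cite{Bo26a,Bo26b}, and equilibration for general cross-diffusion systems with an entropy~\cite{GJ}.

For open systems, the entropy balance contains boundary terms. Bakhta and Ehrlacher~\cite{BE} treat a growing film which is fed through one boundary. They observe that, if the entropy is taken relative to the incoming composition, the boundary term has a sign. This gives convergence to a constant profile for constant feeding, whatever the number of species and the coefficients.

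With two reservoirs, the steady states are no longer constant. They have classical closed-form expressions in terms of the unknown fluxes~\cite{Toor,TK}, and stationary uphill transport in related exclusion models is studied in~\cite{Casini}. To our knowledge, however, both questions above have remained open. The examples of multiplicity or oscillation that we know of rely on a further mechanism: electric forces and fixed charges~\cite{Teorell,Rub}, inertia together with an artificial equation of state~\cite{BMZ}, or non-reciprocal interactions~\cite{YBM}. None of these is present in~\eqref{eq:MS}.

\medskip

We answer both questions negatively. Uniqueness fails exactly from four species on (Theorem~\ref{th:steady}), and with enough species the dynamics is essentially arbitrary (Theorem~\ref{th:main}).

Like~\cite{BE}, we use a relative entropy. Since no constant matches both reservoirs, our reference is a solution which does. The resulting inequality has no boundary term, but it has a lower-order source. For weak driving the source is absorbed, and the conclusion of~\cite{BE} persists. In general the inequality still gives compactness, and we use this to show that an invariant manifold attracts weak solutions. The manifold comes from a mixture in which light species drag heavy ones, while the heavy ones obstruct the light ones. This feedback resembles that of Teorell's membrane oscillator~\cite{Teorell}. The strategy of realizing prescribed vector fields on invariant manifolds is borrowed from the theory of reaction--diffusion equations~\cite{Pol,Vak}, where one is free to design nonlinearities or variable coefficients. Here only finitely many constants can be chosen.

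\medskip

Section~\ref{sec:near} presents the entropy structure and the weakly driven case. Section~\ref{sec:far} introduces the mixture and states the main results. All proofs are in Section~\ref{sec:proofs}, and the center manifold theorem is recalled in the Appendix.

\section{Case of weak driving}\label{sec:near}

\subsection{Presentation of the model}

Let
$$
\cD:=\Big\{u\in(0,1)^{n+1}:\ \sum_i u_i=1\Big\},\qquad \cD_0:=\Big\{z\in\R^{n+1}:\ \sum_i z_i=0\Big\}.
$$
We always assume that $f^0,f^1\in\cD$. We write $\|\cdot\|$ for the norm of $L^2(0,1)$ and $\1$ for a vector of ones. The bilinear map
$$
B(u,J)_i:=\sum_{j\neq i}K_{ij}(u_jJ_i-u_iJ_j)
$$
takes its values in $\cD_0$. By Lemma~\ref{lem:coercive} below, $B(u,\cdot)$ is invertible on $\cD_0$ for all $u\in\overline\cD$. Its inverse $A(u)$ is therefore smooth on $\overline\cD$, and \eqref{eq:MS} becomes
\begin{equation}\label{eq:A}
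\partial_t u=\partial_x\big(A(u)\partial_x u\big).
\end{equation}
A \emph{weak solution} is a function $u\in L^2_{\rm loc}([0,\infty);H^1(0,1))$ with values in $\overline\cD$ which satisfies \eqref{eq:BC}, and \eqref{eq:A} in the sense of distributions. Then $\partial_tu\in L^2_{\rm loc}([0,\infty);H^{-1})$ and $u\in C([0,\infty);L^2)$. Our statements apply to all weak solutions, however they are constructed.

\subsection{Entropy structure}

We shift the logarithmic entropy to make it smooth on $\overline\cD$, as in~\cite{GKT}; see also~\cite{BRZ}.

\begin{lem}\label{lem:coercive}
There exist $\sigma\in(0,1)$ and $c>0$, depending only on $K$, such that $h(u):=\sum_i(u_i+\sigma)\log(u_i+\sigma)$ satisfies
$$
J\cdot D^2h(u)B(u,J)\ge c|J|^2\qquad\text{for all }u\in\overline\cD,\ J\in\cD_0.
$$
\end{lem}

It follows that $z\cdot D^2h(u)A(u)z\geq c|z|^2$ on $\cD_0$, with another $c>0$. The relative entropy
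$$
\cH(u|\bar u):=\int_0^1 \big[h(u)-h(\bar u)-Dh(\bar u)\cdot(u-\bar u)\big]\,dx
$$
is bounded above and below by positive multiples of $\|u-\bar u\|^2$.

\begin{lem}\label{lem:entropy}
Let $u$ and $\bar u$ be weak solutions on a time interval, with the same reservoirs, and assume that $|\partial_x\bar u|\le \Lambda$. Then
\begin{equation}\label{eq:entropy}
\frac{d}{dt}\cH(u|\bar u)+c\,\|\partial_x(u-\bar u)\|^2\le C\Lambda^2\|u-\bar u\|^2,
\end{equation}
where $c,C>0$ depend only on $K$.
\end{lem}

Estimates of this type underlie weak--strong uniqueness in closed vessels~\cite{HJT}.

\subsection{Convergence to the steady state}

\begin{prop}\label{prop:near}
Problem \eqref{eq:MS}--\eqref{eq:BC} always has a steady state. Moreover, there exists $\delta_0(K)>0$ such that, if $|f^1-f^0|\le\delta_0(K)$, the steady state is unique and every weak solution converges to it exponentially in $L^2(0,1)$.
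\end{prop}

\section{Case of general reservoirs and frictions}\label{sec:far}

\subsection{Presentation of the mixture}\label{sec:mixture}

We take a solvent (index $0$), $L$ light species (indices $i,i'$) and $N$ heavy species (indices $k,k'$), so that $n=L+N$. Given positive numbers $G_{ik}$ and $\kappa_{ii'}=\kappa_{i'i}$, and a small $\eps>0$, we set
$$
K_{i0}=\eps^2,\qquad K_{ii'}=\kappa_{ii'},\qquad K_{ik}=G_{ik}/\eps,\qquad K_{k0}=K_{kk'}=1 .
$$

\subsubsection{Rescaled equations}

We introduce the unknowns $U=(a,\beta)$ and $Q=(j,q)$ in $\R^L\times\R^N$ by
$$
u_i=\eps^2+\eps^3a_i,\qquad u_k=\eps^3\beta_k,\qquad J_i=\eps j_i,\qquad J_k=\eps^3q_k .
$$
The constraints determine $u_0=1+O(\eps^2)$ and $J_0=O(\eps)$. With $\hat a_i:=1+\eps a_i$, the flux relations in \eqref{eq:MS} read
\begin{align*}
-\partial_xa_i&=u_0j_i-\eps\hat a_iJ_0+\sum_{i'}\kappa_{ii'}(\hat a_{i'}j_i-\hat a_ij_{i'})+\sum_kG_{ik}(\beta_kj_i-\eps\hat a_iq_k),\\
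-\partial_x\beta_k&=u_0q_k-\beta_kJ_0+\eps^3\sum_{k'}(\beta_{k'}q_k-\beta_kq_{k'})+\sum_iG_{ik}(\eps\hat a_iq_k-\beta_kj_i).
\end{align*}
The equations for the solvent follow by summation. Hence \eqref{eq:MS} is equivalent to
\begin{equation}\label{eq:rescaled}
E_\eps\partial_tU+\partial_xQ=0,\qquad -\partial_xU=M_\eps(U)Q,\qquad E_\eps:=\mathrm{diag}(\eps^2I_L,I_N),
\end{equation}
where the matrix $M_\eps(U)$ is affine in $U$ and polynomial in $\eps$. At $\eps=0$,
\begin{equation}\label{eq:M0}
M_0(U)=\begin{pmatrix}R(\beta)&0\\-\mathrm{diag}(\beta)G^T&I_N\end{pmatrix},\qquad
(R(\beta)j)_i=\Big(1+\sum_kG_{ik}\beta_k\Big)j_i+\sum_{i'}\kappa_{ii'}(j_i-j_{i'}).
\end{equation}
The matrix $R(\beta)$ is symmetric, and positive definite for $\beta\ge0$. We use the reservoirs
\begin{equation}\label{eq:BCr}
U(t,0)=(\alpha,\1),\qquad U(t,1)=(0,(1+\gamma)\1),
\end{equation}
where $\gamma>0$ is fixed and $\alpha\in\R^L$ is a parameter. For fixed $\eps>0$ we identify $u$ with $U$.

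\medskip

The formal limit $\eps=0$ explains the construction. The flux $j$ is then independent of $x$. Since $R$ is affine, integration gives $\alpha=R(m)j$, where $m:=\int_0^1\beta\,dx$ is the vector of heavy masses. Thus
\begin{equation}\label{eq:b}
\partial_t\beta_k+b_k(m,\alpha)\,\partial_x\beta_k=\partial_x^2\beta_k,\qquad b(m,\alpha):=G^TR(m)^{-1}\alpha .
\end{equation}
Each heavy species is carried through the tube at a speed which depends on all the masses. We shall see that any Taylor polynomial of $b$ can be prescribed.

\subsection{Theoretical results}

\subsubsection{Number of steady states}

\begin{theorem}\label{th:steady}
\begin{itemize}
\item[(i)] For two or three species, \eqref{eq:MS}--\eqref{eq:BC} has exactly one steady state, for all frictions and all reservoirs.
\item[(ii)] For every number of species $n+1\ge4$, there exist frictions and reservoirs for which it has at least three steady states.
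\end{itemize}
\end{theorem}

Part (i) rests on the classical integration of the ternary equations~\cite{Toor}. Its role is to show that (ii) is optimal.

\subsubsection{Long-time behaviour}

Let $\B$ be the closed unit ball of $\R^N$. A vector field $X$ on $\B$ \emph{points inward} if $X(y)\cdot y<0$ whenever $|y|=1$.

\begin{theorem}\label{th:main}
Let $N\geq1$, let $X\in C^1(\B;\R^N)$ point inward, and let $\delta>0$. There exist a number of species, frictions $K_{ij}=K_{ji}>0$, reservoirs with
$$
\max_i|\log (f^1_i/f^0_i)|<\delta,
$$
an inward-pointing field $\widetilde X$ with $\|\widetilde X-X\|_{C^1(\B)}<\delta$, a $C^1$ embedding $\Psi:\B\to H^2((0,1);\cD)$, and constants $\omega,\nu,c,C>0$ with the following properties.
\begin{itemize}
\item[(i)] If $y:[0,\infty)\to\B$ solves
\begin{equation}\label{eq:ode}
\dot y=\omega\widetilde X(y),
\end{equation}
then $\Psi(y(t))$ solves \eqref{eq:MS}--\eqref{eq:BC}. The coordinates of $y$ are affine functions of the total masses of $N$ of the species.
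\item[(ii)] Let $y^0\in\B$, and let $u$ be any weak solution such that $d:=\|u(0)-\Psi(y^0)\|\le c(1-|y^0|)$. Then there is a solution $y$ of \eqref{eq:ode} in $\B$ with $|y(0)-y^0|\leq Cd$ and
$$
\|u(t)-\Psi(y(t))\|\le Cde^{-\nu t}\qquad\text{for all }t\ge0 .
$$
\end{itemize}
If $X$ is a polynomial of degree at most $r$, with $r\geq1$, then $1+N+2N\binom{N+r}{r}$ species suffice, and $K$ and $f^1$ depend only on $N$, $r$ and $\delta$.
\end{theorem}

A single mixture thus reproduces all such polynomial fields, by adjustment of one reservoir.

\begin{cor}\label{cor}
For every $\delta>0$, each of the following occurs for some mixture and some reservoirs with $\max_i|\log (f^1_i/f^0_i)|<\delta$:
\begin{itemize}
\item[(a)] at least $p$ asymptotically stable steady states, for any prescribed $p$;
\item[(b)] an asymptotically stable, non-constant periodic orbit;
\item[(c)] an asymptotically stable compact invariant set on which the flow is orbit equivalent to the suspension of Smale's solenoid.
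\end{itemize}
Stability is meant in $L^2(0,1)$, within the class of all weak solutions.
\end{cor}

In particular, the threshold $\delta_0(K)$ of Proposition~\ref{prop:near} cannot be chosen independently of the mixture, even if the driving is measured by differences of chemical potentials.

\section{Proofs}\label{sec:proofs}

We shall use the function
$$
\tau(b):=\frac1b-\frac1{e^b-1}=\int_0^1\frac{e^{bx}-1}{e^b-1}\,dx=\frac{\int_0^1xe^{-bx}\,dx}{\int_0^1e^{-bx}\,dx},
$$
extended smoothly to $b=0$. By the last expression, $\tau$ and $-\tau'$ are the mean and the variance of a probability density on $(0,1)$. Hence $\tau$ is a decreasing diffeomorphism from $\R$ onto $(0,1)$, and
\begin{equation}\label{eq:tau}
0<-\tau'<\tau,\qquad \tau(-b)=1-\tau(b),\qquad\tau(0)=\tfrac12,\qquad \tau'(0)=-\tfrac1{12}.
\end{equation}

\subsection{Proof of Lemma~\ref{lem:coercive}}

Let $\hat u:=u+\sigma\1$, $\underline K:=\min_{i\neq j} K_{ij}$ and $I:=\sum_iJ_i^2/\hat u_i\geq|J|^2/2$. As in \cite[Section~3.1]{BE}, we compare with the case of equal coefficients. Since $\sum_i J_i=0$,
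$$
\sum_i\frac{J_iB(\hat u,J)_i}{\hat u_i}=\sum_{i<j}K_{ij}\hat u_i\hat u_j\Big(\frac{J_i}{\hat u_i}-\frac{J_j}{\hat u_j}\Big)^2\ge\underline K\Big(\sum_i\hat u_i\Big)I\ge\underline KI .
$$
Moreover, $B(u,J)=B(\hat u,J)-\sigma B(\1,J)$, and $\sigma/\hat u_i\le\sqrt{\sigma/\hat u_i}$ gives
$$
\sigma\sum_i\frac{|J_i||B(\1,J)_i|}{\hat u_i}\le\sqrt{\sigma I}\,|B(\1,J)|\le C\sqrt\sigma\,I .
$$
It suffices to choose $\sigma$ with $C\sqrt\sigma\le\underline K/2$. \qed

\subsection{Proof of Lemma~\ref{lem:entropy}}

Set $z:=u-\bar u$, $p:=Dh(u)-Dh(\bar u)$ and $e:=p-D^2h(\bar u)z$. These functions vanish at $x=0,1$, because $\bar u$ carries the reservoir compositions. The chain rule, justified by mollification in time, gives
$$
\frac d{dt}\cH=\langle\partial_tz,p\rangle+\langle\partial_t\bar u,e\rangle
=-\int_0^1\big(A(u)\partial_xu-A(\bar u)\partial_x\bar u\big)\cdot\partial_xp-\int_0^1A(\bar u)\partial_x\bar u\cdot\partial_xe .
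$$
Since $A$ and $h$ are smooth on $\overline\cD$,
\begin{gather*}
A(u)\partial_xu-A(\bar u)\partial_x\bar u=A(u)\partial_xz+O(\Lambda|z|),\qquad
\partial_xp=D^2h(u)\partial_xz+O(\Lambda|z|),\\
\partial_xe=O\big(|z||\partial_xz|+\Lambda|z|^2\big).
\end{gather*}
Lemma~\ref{lem:coercive} and Young's inequality yield \eqref{eq:entropy}. \qed

\subsection{Proof of Proposition~\ref{prop:near}}

A steady state has a constant flux $J$ and solves the linear equation $u'=-B(u,J)$. By Lemma~\ref{lem:coercive}, $c|J|^2\le J\cdot(Dh(f^0)-Dh(f^1))$, so that
\begin{equation}\label{eq:Jbound}
|J|+\|u'\|_{L^\infty}\le C|f^1-f^0| .
\end{equation}
A steady state is also positive. Indeed, at an interior zero of $u_i\geq0$ we have $u_i'=0$, hence $J_i=0$. Then $u_i'$ is a constant multiple of $u_i$, which forces $u_i\equiv0$ and contradicts $f^0\in\cD$.

Let $\mathcal O$ be the open set of $J\in\cD_0$ for which the solution of $u'=-B(u,J)$, $u(0)=f^0$, is positive on $[0,1]$. Consider the map $J\mapsto u(1)$ on $\mathcal O$. By the two facts above, the preimage of the segment $[f^0,f^1]$ is compact in $\mathcal O$. The Brouwer degree is therefore constant along this segment. The only preimage of $f^0$ is $0$, where the derivative $-B(f^0,\cdot)$ is invertible. So the degree is $\pm1$, and a steady state $\bar u$ exists.

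If $|f^1-f^0|$ is small, \eqref{eq:entropy}, \eqref{eq:Jbound} and the Poincar\'e inequality give $\frac d{dt}\cH(u|\bar u)\le-c\,\cH(u|\bar u)$ for every weak solution $u$. This proves convergence and uniqueness. \qed

\subsection{Proof of Theorem~\ref{th:steady}}

\subsubsection{Step 1: At most three species}

For two species, \eqref{eq:MS} is the heat equation. For three species we can write $K_{ij}=\mu_i+\mu_j$, a representation also exploited in~\cite{Bo26a,Bo26b}. We order the species so that $\mu_0\le\mu_1\le\mu_2$, and note that $\mu_0+\mu_1>0$.

For a steady state, set $b:=\mu\cdot J$ and $\theta:=\mu\cdot u$. Then
$$
u_i'=bu_i-(\mu_i+\theta)J_i,\qquad \theta'=-\sum_i\mu_i^2J_i .
$$
Thus $\theta=\theta_0+\Delta x$, with $\theta_0=\mu\cdot f^0$ and $\Delta=\mu\cdot(f^1-f^0)$. By reflection we may assume that $\Delta\ge0$. Integration against $e^{-bx}$ gives
\begin{equation}\label{eq:tern}
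f_i^0-e^{-b}f_i^1=(\mu_i+\vartheta)J_i\int_0^1e^{-bx}dx,\qquad\vartheta=\vartheta(b):=\theta_0+\Delta\tau(b)\geq\mu_0 .
\end{equation}
Since $\mu_i+\vartheta>0$ for $i=1,2$, the number $b$ determines $J$, and hence $u$. It remains to show that $b$ is unique.

For $s=0,1$, consider the monic quadratic polynomial
$$
p_s(\xi):=\sum_if^s_i\prod_{j\ne i}(\mu_j+\xi)=(\xi+z_1^s)(\xi+z_2^s).
$$
The signs of $p_s(-\mu_i)$ show that $\mu_0\le z^s_1\le\mu_1\le z_2^s\le\mu_2$; the case of repeated $\mu_i$ follows by continuity. Also $z_1^s+z_2^s=\sum_i\mu_i-\mu\cdot f^s$. In particular $\theta_0+z_1^0\geq\mu_0+\mu_1>0$, and therefore
\begin{equation}\label{eq:roots}
\vartheta+z_l^0>\Delta\tau(b)\geq0\quad(l=1,2),\qquad\vartheta+z_2^1>0 .
\end{equation}
From \eqref{eq:tern} and $\sum_iJ_i=0$ we get $p_0(\vartheta)=e^{-b}p_1(\vartheta)$. Hence $b$ belongs to the interval on which $\vartheta(b)+z_1^1>0$, and is a zero of
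$$
\phi(b):=b+\sum_{l=1}^2\log\frac{\vartheta+z_l^0}{\vartheta+z_l^1},\qquad\text{where}\quad
\phi'=1+\Delta|\tau'|\sum_{l=1}^2\Big(\frac1{\vartheta+z_l^1}-\frac1{\vartheta+z_l^0}\Big).
$$
Since $z_1^1+z_2^1=z_1^0+z_2^0-\Delta$, one of the two brackets is non-negative. By \eqref{eq:tau} and \eqref{eq:roots}, the other contributes more than $-1$ to $\phi'$. So $\phi'>0$ on the interval, and $b$ is unique. Together with Proposition~\ref{prop:near}, this proves (i).

\subsubsection{Step 2: Reduction of the stationary problem}

We return to the mixture of Section~\ref{sec:mixture}.

\begin{lem}\label{lem:shoot}
Let $(m,\alpha)$ range over a compact box in $[1,\infty)^N\times\R^L$. For small $|\eps|$, there is a constant vector $Q$, smooth in $(m,\alpha,\eps)$, such that the solution $U=U_\eps(\cdot\,;m,\alpha)$ of
$$
-U'=M_\eps(U)Q,\qquad U(0)=(\alpha,\1)
$$
satisfies $a(1)=0$ and $\int_0^1\beta=m$. At this point the derivative of $Q\mapsto(a(1),\int_0^1\beta)$ is invertible. For $\eps>0$, every zero of
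$$
g_\eps(m,\alpha):=\beta(1)-(1+\gamma)\1
$$
gives a steady state of \eqref{eq:rescaled}, \eqref{eq:BCr} with values in $\cD$. Finally,
\begin{equation}\label{eq:g0}
g_{0,k}(m,\alpha)=\frac{m_k-1}{\tau(b_k(m,\alpha))}-\gamma .
\end{equation}
\end{lem}

\begin{proof}
The differential equation is affine in $U$, so its solution exists on $[0,1]$ and is smooth in all parameters. For $\eps=0$ and $b:=G^Tj$, \eqref{eq:M0} gives
$$
a(1)=\alpha-R\Big(\int_0^1\beta\Big)j,\qquad\beta_k(x)=1+(b_k-q_k)\int_0^xe^{b_ks}\,ds .
$$
The two conditions determine first $j=R(m)^{-1}\alpha$ and then $q$. The same triangular structure shows that the derivative is invertible. We also obtain \eqref{eq:g0} and $\beta_k\ge1$. The implicit function theorem and compactness give the branch for small $|\eps|$. Along it, $U$ is bounded and $\beta_k\geq1/2$, so that $u\in\cD$ for small $\eps>0$.
\end{proof}

\subsubsection{Step 3: Four or more species}

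Take $N=1$, $L=2$, $G=(1,2)^T$, $\kappa_{12}=\gamma=1$ and $\alpha=160\,(-8,7)^T$. Then
$$
R(m)=\begin{pmatrix}2+m&-1\\-1&2+2m\end{pmatrix},\qquad b(m)=160\,\frac{3-2m}{2m^2+6m+3}.
$$
We have $b(5/4)>4$ and $b(7/4)<-4$, while $\tau(4)<1/4$ and $\tau(-4)>3/4$. The function $g_0$ has the sign of $m-1-\tau(b(m))$. Its signs at $m=1,\frac54,\frac74,2$ are therefore $-,+,-,+$. The same holds for $g_\eps$ when $\eps>0$ is small. Thus $g_\eps$ has three zeros, which give three steady states with different masses.

To add a species, replace one species by two copies with the same frictions against the others, each carrying half of its fraction and half of its flux. The friction term between the copies vanishes, so the three steady states persist. \qed

\subsection{Proof of Theorem~\ref{th:main}}

By density, we may assume that $X$ belongs to the space $\cP_r$ of polynomial maps $\R^N\to\R^N$ of degree at most $r$, with $r\ge1$. Set $\gamma:=\delta$ and $m_*:=(1+\gamma/2)\1$. We write $T_r\in\cP_r$ for the Taylor polynomial of order $r$ in the variable $m$ at $m_*$.

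We first construct a very degenerate steady state and determine its spectrum. We then unfold it to obtain (i), and use the entropy inequality to obtain (ii).

\subsubsection{Step 1: A degenerate steady state}

\begin{lem}\label{lem:jets}
For $L=2\dim\cP_r=2N\binom{N+r}{r}$, there are positive $G_{ik}$ and $\kappa_{ii'}$ such that the linear map $\alpha\mapsto T_r\,b(\cdot,\alpha)$ is onto $\cP_r$.
\end{lem}

\begin{proof}
Consider two light species, with rows $G_1,G_2\in[0,\infty)^N$, mutual coefficient $\kappa\ge0$ and $\alpha=(1,0)$. With $R_i:=1+G_i\cdot m$, \eqref{eq:b} gives
$$
b=\frac{(R_2+\kappa)G_1+\kappa G_2}{R_1R_2+\kappa(R_1+R_2)},\qquad
\partial_\kappa b\big|_{\kappa=0}=\frac{G_2}{R_1R_2}-\frac{G_1}{R_1^2}.
$$
Let $W\subset\cP_r$ be the span of the polynomials $T_r b$ over all $(G_1,G_2,\kappa)$. It is closed, so it contains all their one-sided derivatives with respect to these parameters. Differentiating the second expression in the $k$-th component of $G_2$ at $G_2=0$ gives $e_k/R_1$, where $e_k$ is the $k$-th basis vector. Applying $\partial_{G_1}^{\ell}$ at $G_1=0$, for a multi-index $\ell$, gives $(-1)^{|\ell|}|\ell|!\,m^\ell e_k$. Hence $W=\cP_r$.

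Choose $\dim\cP_r$ such pairs whose polynomials form a basis, and set $\kappa_{ii'}=0$ between different pairs. Then $R$ is block diagonal, the contributions of the pairs add up, and the map is onto. Surjectivity is an open condition, so we may make all coefficients positive.
\end{proof}

Choose $\alpha^\circ$ such that $b(\cdot,\alpha^\circ)$ has the same Taylor polynomial as
$$
b^\circ_k(m):=\tau^{-1}\Big(\frac{m_k-1}{\gamma}\Big).
$$
By \eqref{eq:g0}, $T_r\,g_0(\cdot,\alpha^\circ)=0$. By \eqref{eq:tau},
\begin{equation}\label{eq:Db}
b(m_*,\alpha^\circ)=0,\qquad D_mb(m_*,\alpha^\circ)=-\frac{12}\gamma I_N .
\end{equation}
Furthermore,
$$
D_\alpha g_{0,k}(m,\alpha^\circ)\dot\alpha=-\frac{(m_k-1)\,\tau'(b_k(m,\alpha^\circ))}{\tau(b_k(m,\alpha^\circ))^2}\;b_k(m,\dot\alpha).
$$
The prefactor does not vanish at $m_*$, so multiplication by it is invertible on Taylor polynomials. By Lemma~\ref{lem:jets}, $\alpha\mapsto T_r\,g_0(\cdot,\alpha)$ is a submersion at $\alpha^\circ$. The implicit function theorem provides $\alpha_\eps$, smooth in $\eps$ with $\alpha_0=\alpha^\circ$, such that
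\begin{equation}\label{eq:degenerate}
T_r\,g_\eps(\cdot,\alpha_\eps)=0,\qquad \alpha\mapsto T_r\,g_\eps(\cdot,\alpha)\ \text{ is a submersion at }\alpha_\eps .
\end{equation}
Let $\bar U_\eps:=U_\eps(\cdot\,;m_*,\alpha_\eps)$ be the corresponding steady state, and $\bar Q_\eps$ its flux.

\subsubsection{Step 2: Spectrum of the linearization}

For $\eps>0$, let $u_*$ denote $\bar U_\eps$ in the original variables. The linearized operator is
$$
\cL z:=\partial_x\big(A(u_*)\partial_xz+(DA(u_*)z)\,\partial_xu_*\big)
$$
on $L^2((0,1);\cD_0)$, with domain $H^2\cap H_0^1$. For the scalar product with weight $D^2h(u_*)$, the form of $-\cL$ satisfies a G\aa rding inequality, by Lemma~\ref{lem:coercive}. Hence $\cL$ generates an analytic semigroup and has compact resolvent.

\begin{lem}\label{lem:spectrum}
For small $\eps>0$, zero is a semisimple eigenvalue of $\cL$ of multiplicity $N$, and all other eigenvalues have negative real part. The heavy masses define an isomorphism from $\ker\cL$ onto $\R^N$.
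\end{lem}

\begin{proof}
In the rescaled variables, the eigenvalue problem for $V=(v,w)$ with flux $\hat Q=(\hat\jmath,\hat q)$ is
\begin{equation}\label{eq:eig}
\hat Q'=-\lambda E_\eps V,\qquad -V'=M_\eps(\bar U_\eps)\hat Q+Z_\eps V,\qquad Z_\eps V:=(DM_\eps\,V)\bar Q_\eps,
\end{equation}
with $V(0)=V(1)=0$. Since $M_0$ does not depend on $a$, we have $|Z_\eps V|\le C(|w|+\eps|v|)$. In this proof, constants are independent of $\eps$.

\medskip\noindent\emph{A uniform bound.} We use a quadratic entropy which gives more weight to the light species. The matrix $M_0^{-1}$ is block triangular, with positive definite diagonal blocks $R^{-1}$ and $I_N$. Let $S:=\mathrm{diag}(\Theta I_L,I_N)$. For a large fixed $\Theta$, the symmetric part of $SM_\eps(\bar U_\eps)^{-1}$ is uniformly positive definite for small $\eps$. An eigenfunction satisfies
$$
\lambda\big(\Theta\eps^2\|v\|^2+\|w\|^2\big)=-\int_0^1\overline{V'}\cdot SM_\eps(\bar U_\eps)^{-1}(V'+Z_\eps V).
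$$
Assume that $\operatorname{Re}\lambda\ge0$. Taking real parts gives $\|V'\|\le C(\|w\|+\eps\|v\|)$, and hence $\|V'\|\le C\|w\|$ by the Poincar\'e inequality. So $w\ne0$, and the identity gives $|\lambda|\le C_0$.

\medskip\noindent\emph{The case $\eps=0$.} Let $Y_\eps(\lambda)$ be the matrix which maps $\hat Q(0)$ to $V(1)$, for the solution of \eqref{eq:eig} with $V(0)=0$. It is entire in $\lambda$ and converges locally uniformly to $Y_0$ as $\eps\to0$. We recall a consequence of the local Smith form: the order of the zero of $\det Y_\eps$ at $0$ is at least $\dim\ker Y_\eps(0)$, with equality exactly when $Y_\eps^{-1}$ has at most a simple pole there.

For $\eps=0$, let us solve \eqref{eq:eig} with $V(0)=0$ and $V(1)=(v^1,w^1)$. The base state has $\beta_k=1+\gamma x$ and $b=0$, and $\hat\jmath$ is constant. Integrating the equation for $v$ and using \eqref{eq:Db}, we find
$$
G^T\hat\jmath=-\frac{12}\gamma\int_0^1w-G^TR(m_*)^{-1}v^1 .
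$$
The equations for $(w,\hat q)$ give $w''=\lambda w+\gamma G^T\hat\jmath$. Thus
$$
\lambda w-w''-12\int_0^1w=\gamma G^TR(m_*)^{-1}v^1,\qquad w(0)=0,\quad w(1)=w^1,
$$
and conversely a solution $w$ determines $v$ and $\hat Q$. With Dirichlet conditions, the operator $w\mapsto w''+12\int_0^1w$ is self-adjoint with compact resolvent. Moreover,
$$
\Big|\int_0^1w\Big|^2=\Big|\int_0^1(\tfrac12-x)w'\Big|^2\le\frac1{12}\|w'\|^2 ,
$$
with equality only for $w\in x(1-x)\mathbb C^N$. The operator is therefore non-positive, with a kernel of dimension $N$. Consequently, for some $\nu_0>0$, the matrix $Y_0(\lambda)$ is invertible when $\operatorname{Re}\lambda\ge-\nu_0$ and $\lambda\ne0$. At $0$ its kernel has dimension $N$ and its inverse has a simple pole. So $\det Y_0$ vanishes there to order exactly $N$.

\medskip\noindent\emph{The case $\eps>0$.} By Rouch\'e's theorem, $\det Y_\eps$ has exactly $N$ zeros, counted with multiplicity, in $\{\operatorname{Re}\lambda\ge-\nu_0,\ |\lambda|\le C_0+1\}$. By \eqref{eq:degenerate}, $D_mg_\eps(m_*,\alpha_\eps)=0$. Hence the $N$ functions $\partial_{m_k}U_\eps(\cdot\,;m_*,\alpha_\eps)$ belong to $\ker\cL$, and their mass vectors are $e_1,\dots,e_N$. It follows that all $N$ zeros lie at the origin, that these functions span the kernel, and that $Y_\eps^{-1}$ has a simple pole. By variation of constants, the resolvent of $\cL$ also has a simple pole at $0$, so this eigenvalue is semisimple. The uniform bound excludes any other eigenvalue with $\operatorname{Re}\lambda\ge0$.
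\end{proof}

We now fix such an $\eps>0$, and write $\alpha_*:=\alpha_\eps$ and $g:=g_\eps$. By \eqref{eq:BCr}, the ratio $f_i^1/f_i^0$ equals $1+\delta$ for the heavy species and $1+O(\eps)$ for the others. We may therefore assume that $\max_i|\log(f^1_i/f^0_i)|<\delta$ for all $\alpha$ near $\alpha_*$. At this stage $K$ and $f^1$ are fixed, independently of $X$.

\subsubsection{Step 3: The reduced vector field}

Write $u=u_*+(1-x)(f^0(\alpha)-f^0(\alpha_*))+z$, with $z\in H^2\cap H^1_0$. Equation \eqref{eq:A} becomes $\dot z=\cL z+\cR(z,\alpha-\alpha_*)$. Since $H^2(0,1)$ is an algebra embedded in $C^1([0,1])$, the map $\cR$ is smooth near the origin, with values in $L^2$. By Step~2, Theorem~\ref{th:cm} of the Appendix applies. By Lemma~\ref{lem:spectrum}, the heavy masses are coordinates on the center manifold.

We thus obtain $C^3$ maps $\Phi(m,\alpha)\in H^2((0,1);\cD)$ and $F(m,\alpha)\in\R^N$, defined near $(m_*,\alpha_*)$, with the following properties:
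\begin{itemize}
\item $\Phi(m,\alpha)$ has heavy masses $m$ and satisfies \eqref{eq:BCr};
\item $\Phi(m_*,\alpha_*)=u_*$, and the range of $D_m\Phi(m_*,\alpha_*)$ is $\ker\cL$;
\item every steady state close to $u_*$ in $H^2$ is of the form $\Phi(m,\alpha)$;
\item the invariance equation holds:
\begin{equation}\label{eq:invariance}
D_m\Phi\;F=\partial_x\big(A(\Phi)\partial_x\Phi\big).
\end{equation}
\end{itemize}
We do not compute $F$, but compare it with the bifurcation function $g$, following a classical principle~\cite{CH}.

\begin{lem}\label{lem:factor}
Near $(m_*,\alpha_*)$ we have $F=\Gamma g$, where $\Gamma$ is a $C^1$ matrix-valued function and $\Gamma_*:=\Gamma(m_*,\alpha_*)$ is invertible.
\end{lem}

\begin{proof}
If $g(m,\alpha)=0$, then $U_\eps(\cdot\,;m,\alpha)$ is a steady state close to $u_*$ with masses $m$. It equals $\Phi(m,\alpha)$, and so $F(m,\alpha)=0$. By \eqref{eq:degenerate}, $D_\alpha g$ has rank $N$, so the components of $g$ can be completed to a system of local coordinates. Hadamard's lemma gives $F=\Gamma g$. In particular, $D_\alpha F=\Gamma_*D_\alpha g$ at $(m_*,\alpha_*)$.

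Suppose that $D_\alpha F\,\dot\alpha=0$ at this point. Differentiating \eqref{eq:invariance} shows that $V=(v,w):=D_\alpha\Phi\,\dot\alpha$ solves the linearized stationary equation, with
$$
V(0)=(\dot\alpha,0),\qquad v(1)=0,\qquad\int_0^1w=0,\qquad w(1)=0 .
$$
By the invertibility stated in Lemma~\ref{lem:shoot}, the first three conditions force $V=D_\alpha U_\eps\,\dot\alpha$. The fourth then says that $D_\alpha g\,\dot\alpha=0$. Since $D_\alpha g$ is onto, $\Gamma_*$ is injective.
\end{proof}

For small $\eta>0$, the polynomial $\eta^{r+1/2}\,\Gamma_*^{-1}X((m-m_*)/\eta)$ has coefficients of size $O(\eta^{1/2})$. By \eqref{eq:degenerate}, it equals $T_r\,g(\cdot,\alpha^\eta)$ for some $\alpha^\eta=\alpha_*+O(\eta^{1/2})$. For $y\in\B$, define
$$
\Psi(y):=\Phi(m_*+\eta y,\alpha^\eta),\qquad\widetilde X(y):=\eta^{-r-1/2}F(m_*+\eta y,\alpha^\eta),\qquad\omega:=\eta^{r-1/2}.
$$
The function $g$ is smooth. Taylor's formula and Lemma~\ref{lem:factor} therefore give, in $C^1(\B)$,
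$$
\widetilde X(y)=\Gamma(m_*+\eta y,\alpha^\eta)\big(\Gamma_*^{-1}X(y)+O(\eta^{1/2})\big)\longrightarrow X(y)\qquad\text{as }\eta\to0 .
$$
For small $\eta$, the field $\widetilde X$ points inward and is $\delta$-close to $X$. Assertion (i) follows from \eqref{eq:invariance}.

\subsubsection{Step 4: Attraction of weak solutions}

Let $P$ be the spectral projection onto $\ker\cL$. Let $u$ be close to $u_*$ in $L^2$, and $\alpha$ close to $\alpha_*$. By the implicit function theorem, there is a unique $\pi(u)$ near $m_*$ such that $P(u-\Phi(\pi(u),\alpha))=0$, and $\pi$ is Lipschitz. Set $D(u):=\|u-\Phi(\pi(u),\alpha)\|$. Since $\pi(\Phi(m,\alpha))=m$, we have
\begin{equation}\label{eq:pi}
D(u)+|\pi(u)-m|\le C_1\|u-\Phi(m,\alpha)\|\qquad\text{for }m\text{ near }m_* .
\end{equation}

\begin{lem}\label{lem:contract}
There exist $T,\rho>0$ with the following property. Let $|\alpha-\alpha_*|\le\rho$, and let $u$ be a weak solution with $\|u(0)-u_*\|\le\rho$. Let $\bar u$ be the solution on the center manifold which starts from $\Phi(\pi(u(0)),\alpha)$. Then
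$$
\|u(T)-\bar u(T)\|\le\frac{D(u(0))}{4C_1}.
$$
\end{lem}

\begin{proof}
Let $\Lambda:=1+\|\partial_xu_*\|_{L^\infty}$. As long as $|\partial_x\bar u|\le\Lambda$, Lemma~\ref{lem:entropy} gives
\begin{equation}\label{eq:gronwall}
\|(u-\bar u)(t)\|\le C_2\|(u-\bar u)(s)\|\qquad\text{for }s\le t\le s+1 .
\end{equation}
By Step~2, there are $C_3,\nu_1>0$ such that $\|e^{t\cL}z\|\le C_3e^{-\nu_1t}\|z\|$ whenever $Pz=0$. Fix $T\ge1$ with $C_2C_3e^{-\nu_1(T-1)}<1/(4C_1)$.

Suppose that no $\rho$ works. We then have counterexamples $u^l,\bar u^l$ whose parameters tend to $\alpha_*$ and for which $u^l(0)\to u_*$ in $L^2$. Since $F(m_*,\alpha_*)=0$, the solutions $\bar u^l$ exist on $[0,T]$ for large $l$ and converge to $u_*$ in $C([0,T];H^2)$. The numbers $d_l:=D(u^l(0))$ tend to zero, and they are positive by \eqref{eq:gronwall}.

Set $z^l:=(u^l-\bar u^l)/d_l$. By the entropy inequality \eqref{eq:entropy}, $z^l$ is bounded in $L^\infty(0,T;L^2)\cap L^2(0,T;H_0^1)$. It solves
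$$
\partial_tz^l=\partial_x\Big(A(u^l)\partial_xz^l+\frac{A(u^l)-A(\bar u^l)}{d_l}\,\partial_x\bar u^l\Big),
$$
so $\partial_tz^l$ is bounded in $L^2(0,T;H^{-1})$. By the Aubin--Lions lemma, a subsequence converges to some $z$, weakly in these spaces and strongly in $L^2(0,T;L^2)$. We may also assume that $u^l\to u_*$ almost everywhere, and these functions are uniformly bounded. Hence we can pass to the limit in the equation, and obtain $z(t)=e^{t\cL}z(0)$. Here $z(0)$ is the weak limit of $z^l(0)$, so $\|z(0)\|\le1$ and $Pz(0)=0$. Finally, \eqref{eq:gronwall} gives
$$
\limsup_{l\to\infty}\|z^l(T)\|\le C_2\int_{T-1}^T\|z(s)\|\,ds\le C_2C_3e^{-\nu_1(T-1)}<\frac1{4C_1},
$$
which is a contradiction.
\end{proof}

Extend $\widetilde X$ to $\R^N$ by composing it with the projection onto $\B$, and let $\varphi_t$ be the flow of $\omega\widetilde X$. It maps $\B$ into itself for $t\geq0$. We fix $\eta\le\rho/2$ so small that $|\alpha^\eta-\alpha_*|\le\rho$, that $\|\Psi(y)-u_*\|\le\rho/2$ on $\B$, and that $\varphi_{-T}$ has Lipschitz constant at most $2$. Set $c:=\eta/C_1$.

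Let $u$ be as in (ii), and define $D_l:=D(u(lT))$ and $y_l:=(\pi(u(lT))-m_*)/\eta$. By \eqref{eq:pi},
$$
D_0+\eta|y_0-y^0|\le C_1d,\qquad\text{and hence}\qquad|y_0|+D_0/\eta\le1 .
$$
If $y_l\in\B$ and $D_l\le D_0$, then $\|u(lT)-u_*\|\le\rho$. Lemma~\ref{lem:contract} and \eqref{eq:pi} then give
\begin{equation}\label{eq:iter}
D_{l+1}+\eta\,|y_{l+1}-\varphi_T(y_l)|\le D_l/4 .
\end{equation}
As long as this applies, the points $\zeta_l:=\varphi_{-lT}(y_l)$ satisfy $|\zeta_{l+1}-\zeta_l|\le2^{-l-1}D_0/\eta$. They therefore stay in $\B$, and so do the points $y_l=\varphi_{lT}(\zeta_l)$. By induction, \eqref{eq:iter} holds for all $l$.

Let $\zeta:=\lim\zeta_l\in\B$ and $y(t):=\varphi_t(\zeta)$. Since $y(lT)=\lim_{p\to\infty}\varphi_{(l-p)T}(y_p)$, we get
$$
|y(lT)-y_l|\le\sum_{p\ge l}2^{p+1-l}\,4^{-p-1}\frac{D_0}\eta=4^{-l}\frac{D_0}\eta .
$$
Hence $|y(0)-y^0|\le Cd$ and $\|u(lT)-\Psi(y(lT))\|\le C4^{-l}d$. Lemma~\ref{lem:entropy} extends this bound to intermediate times, which proves (ii) with $\nu=(\log4)/T$. \qed

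\subsection{Proof of Corollary~\ref{cor}}

For (a), take $N=1$ and a field with $p$ hyperbolic sinks. For (b), take $N=2$ and
$$
X(y)=(1-4|y|^2)\,y+(-y_2,y_1),
$$
which has the hyperbolic attracting cycle $|y|=1/2$. For (c), embed the suspension of the solenoid, together with a trapping neighbourhood, in the interior of a ball of sufficiently large dimension. Extend the field with a contraction in the normal directions, and interpolate it with $-y$ near the boundary.

Hyperbolic attractors persist, up to orbit equivalence, under small $C^1$ perturbations~\cite{KH}. Theorem~\ref{th:main}(i) transports them to \eqref{eq:MS}--\eqref{eq:BC}. They lie in the interior of $\B$, so by Theorem~\ref{th:main}(ii) their images are asymptotically stable among all weak solutions. \qed

\section{Conclusion}

A mixture with a single source of constant composition relaxes to that composition~\cite{BE}. With two reservoirs, the Maxwell--Stefan system still relaxes to a unique steady state if the driving is small compared with a threshold which depends on the frictions. Beyond this regime, uniqueness of the steady state holds for at most three species and can fail for four. With more species, every hyperbolic attractor of a flow in a ball occurs, and it attracts all nearby weak solutions.

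Our examples use widely separated friction coefficients, and the oscillations are slow and of small amplitude. We do not claim that they correspond to a particular real mixture. We also do not know whether every solution of the ternary problem converges to its unique steady state, nor the least number of species for which oscillations occur.

\section{Appendix}

\subsection{Center manifold theorem}

We use the following Hilbert space version, which covers quasilinear equations \cite[Chapter~2, Theorems~2.20 and~3.3]{HI}.

\begin{theorem}\label{th:cm}
Let $\mathcal Z\hookrightarrow\mathcal X$ be Hilbert spaces and let $\cL:\mathcal Z\to\mathcal X$ be bounded and linear. Let $\cR$ be a $C^k$ map, $k\ge2$, from a neighbourhood of $0$ in $\mathcal Z\times\R^L$ into $\mathcal X$. Assume that:
\begin{itemize}
\item[(A1)] $\cR(0,0)=0$ and $D_z\cR(0,0)=0$;
\item[(A2)] the spectrum of $\cL$ on $i\R$ consists of finitely many eigenvalues of finite algebraic multiplicity, with spectral projection $P$, and the rest of the spectrum is at positive distance from $i\R$;
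\item[(A3)] $\|(is-\cL)^{-1}\|_{\mathcal X\to\mathcal X}\le C/|s|$ for all real $s$ with $|s|$ large.
\end{itemize}
Then there is a $C^k$ map $\chi:P\mathcal X\times\R^L\to(I-P)\mathcal Z$, with $\chi(0,0)=0$ and $D_{z_0}\chi(0,0)=0$, such that the following holds in a neighbourhood of $(z,\mu)=(0,0)$. The graph of $\chi(\cdot,\mu)$ contains all equilibria of $\dot z=\cL z+\cR(z,\mu)$. Moreover, $z=z_0+\chi(z_0,\mu)$ solves this equation whenever $\dot z_0=\cL z_0+P\cR(z_0+\chi(z_0,\mu),\mu)$.
\end{theorem}

\begin{thebibliography}{99}
\bibitem{BE} A.~Bakhta and V.~Ehrlacher. Cross-diffusion systems with non-zero flux and moving boundary conditions. \emph{ESAIM Math. Model. Numer. Anal.} 52 (2018); arXiv:1611.07698.
\bibitem{BMZ} B.~Barker, B.~Melinand and K.~Zumbrun. Existence and stability of steady noncharacteristic solutions on a finite interval of full compressible Navier--Stokes equations. Preprint, 2019.
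\bibitem{Bo11} D.~Bothe. On the Maxwell--Stefan approach to multicomponent diffusion. In \emph{Parabolic Problems}, Birkh\"auser, 2011, 81--93.
\bibitem{Bo26a} D.~Bothe. Global strong solutions for Maxwell--Stefan diffusion with additive friction coefficients. arXiv:2609.06732.
\bibitem{Bo26b} D.~Bothe. Global strong solutions for the ternary Maxwell--Stefan diffusion system. arXiv:2610.00162.
\bibitem{BRZ} M.~Braukhoff, C.~Raithel and N.~Zamponi. Partial H\"older regularity for solutions of a class of cross-diffusion systems with entropy structure. \emph{J. Math. Pures Appl.} 166 (2022), 30--69.
\bibitem{Burger} M.~Burger, M.~Di~Francesco, J.-F.~Pietschmann and B.~Schlake. Nonlinear cross-diffusion with size exclusion. \emph{SIAM J. Math. Anal.} 42 (2010), 2842--2871.
\bibitem{Casini} F.~Casini, C.~Giardin\`a, J.~Nicolini, L.~Selmi and C.~Vernia. Uphill transport in competitive drift-diffusion models with volume exclusion. arXiv:2602.08583.
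\bibitem{CH} S.-N.~Chow and J.~K.~Hale. \emph{Methods of Bifurcation Theory}. Springer, 1982.
\bibitem{GJ} N.~Geltner and A.~J\"ungel. Large-time asymptotics for general cross-diffusion systems and novel convex Sobolev inequalities. arXiv:2609.27477.
\bibitem{GKT} S.~Georgiadis, H.~Kim and A.~E.~Tzavaras. Renormalized solutions for the Maxwell--Stefan system with an application to uniqueness of weak solutions. arXiv:2311.10465.
\bibitem{HI} M.~Haragus and G.~Iooss. \emph{Local Bifurcations, Center Manifolds, and Normal Forms in Infinite-Dimensional Dynamical Systems}. Springer, 2011.
\bibitem{HJT} X.~Huo, A.~J\"ungel and A.~E.~Tzavaras. Weak-strong uniqueness for Maxwell--Stefan systems. \emph{SIAM J. Math. Anal.} 54 (2022).
\bibitem{Ju} A.~J\"ungel. The boundedness-by-entropy method for cross-diffusion systems. \emph{Nonlinearity} 28 (2015), 1963--2001.
\bibitem{JS} A.~J\"ungel and I.~V.~Stelzer. Existence analysis of Maxwell--Stefan systems for multicomponent mixtures. \emph{SIAM J. Math. Anal.} 45 (2013), 2421--2440.
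\bibitem{KH} A.~Katok and B.~Hasselblatt. \emph{Introduction to the Modern Theory of Dynamical Systems}. Cambridge University Press, 1995.
\bibitem{Pol} P.~Pol\'a\v{c}ik. High-dimensional $\omega$-limit sets and chaos in scalar parabolic equations. \emph{J. Differential Equations} 119 (1995).
\bibitem{Rub} I.~Rubinstein. Multiple steady states in one-dimensional electrodiffusion with local electroneutrality. \emph{SIAM J. Appl. Math.} 47 (1987).
\bibitem{TK} R.~Taylor and R.~Krishna. \emph{Multicomponent Mass Transfer}. Wiley, 1993.
\bibitem{Teorell} T.~Teorell. Electrokinetic membrane processes in relation to properties of excitable tissues. \emph{J. Gen. Physiol.} 42 (1959).
\bibitem{Toor} H.~L.~Toor. Diffusion in three-component gas mixtures. \emph{AIChE J.} 3 (1957).
\bibitem{Vak} S.~A.~Vakulenko. Dissipative systems generating any structurally stable chaos. \emph{Adv. Differential Equations} 5 (2000).
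\bibitem{YBM} Z.~You, A.~Baskaran and M.~C.~Marchetti. Nonreciprocity as a generic route to traveling states. \emph{Proc. Natl. Acad. Sci. USA} 117 (2020); arXiv:2005.07684.
\end{thebibliography}
\end{document}
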